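\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Am}{\mathcal A}
\newcommand{\Nil}{\mathcal N}
\newcommand{\Un}{\mathcal U}
\newcommand{\Tor}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\uE}{\underline{E}}
\newcommand{\ugd}{\underline{\mathrm{gd}}\,}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
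\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{Classifying spaces for the families of amenable and virtually nilpotent subgroups of discrete linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for every lattice in the isometry group of a symmetric space $X$ of noncompact type, the geometric dimensions with respect to the families of amenable and of virtually nilpotent subgroups are both equal to $\dim X$. For both families, the upper bound $\dim G/K$ holds for every discrete subgroup of a real algebraic group $G$ with maximal compact subgroup $K$. For the family of virtually abelian subgroups of rank at most $k$ we obtain the bound $\dim G/K+k$.
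\end{abstract}

\section{Introduction}

Given a group $\Gamma$ and a family $\F$ of subgroups, one first asks whether the classifying space $E_\F\Gamma$ has a finite-dimensional model, and then what the least dimension $\gd_\F\Gamma$ of a model is. These questions were initially studied for finite and for virtually cyclic subgroups. Lafont \cite{La} proposed the construction of models for larger families, and results for virtually abelian subgroups are now available for abelian groups \cite{CMNP,Le}, for a class of CAT(0) groups \cite{Pr} and for mapping class groups \cite{JLS}. The family of amenable subgroups has an interest of its own, since its classifying space governs amenable covers \cite{CLM}. The corresponding dimension has recently been computed for certain pure surface braid groups \cite{FGL}.

Here we consider discrete subgroups of $\mathrm{GL}_n(\R)$, and especially lattices. The dimension of a lattice for the family of finite subgroups was determined in \cite{ADMS,Lac}. The work closest to ours is that of Degrijse, K\"ohl and Petrosyan \cite{DKP}, who proved that every discrete linear group has a finite-dimensional model for the family of virtually cyclic subgroups. For amenable subgroups, the case of real rank one is classical: one cones off cusps and closed geodesics, as in \cite{LO}. For a uniform lattice, the lower bound $\dim X$ follows from the positivity of the simplicial volume \cite{LS,Bu}. In a non-uniform lattice of higher rank, by contrast, the solvable subgroups overlap in a complicated way, and they form chains much longer than the rank. We know of no earlier computation of the amenable dimension even for $\mathrm{SL}_3(\Z)$, and of no earlier proof that it is finite for all discrete linear groups.

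Our main results settle the first question for all discrete linear groups and the second for all lattices. Let $\Am$ and $\Nil$ be the families of amenable and of virtually nilpotent subgroups. If $\Gamma$ is a discrete subgroup of a real algebraic group $G$ with maximal compact subgroup $K$, then (Theorem~\ref{T:upper})
$$\gd_\Am\Gamma\le\dim G/K\qquad\text{and}\qquad\gd_\Nil\Gamma\le\dim G/K .$$
If $\Gamma$ is a lattice in the isometry group of a symmetric space $X$ of noncompact type, then (Theorem~\ref{T:lattice})
$$\gd_\Am\Gamma=\gd_\Nil\Gamma=\dim X .$$
The lattice may have torsion, and it need not be uniform, irreducible or arithmetic. For $\mathrm{SL}_n(\Z)$ the value is $(n-1)(n+2)/2$. Along the way we obtain the bound $\dim G/K+k$ for the families of virtually abelian, virtually nilpotent or virtually polycyclic subgroups of Hirsch length at most $k$ (Theorem~\ref{T:general}). The case $k=1$ recovers the finiteness theorem of \cite{DKP}.

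Section 2 contains the necessary material on classifying spaces, and Section 3 the classical facts on discrete linear groups. In Section 4 we study commensurators. The upper bounds are proved in Section 5, and the lower bound in Section 6. The main difficulty is that the usual induction on the Hirsch length costs one dimension at each step. To avoid this loss we show that the commensurator of a nilpotent subgroup acts properly on a homogeneous space of strictly smaller dimension, unless the subgroup lies virtually in the Fitting subgroup (Proposition~\ref{P:drop}). In the latter case the step can be omitted.

\section{Background}

\subsection{Classifying spaces and dimensions}

A \emph{family} of subgroups of $\Gamma$ is a nonempty set $\F$ of subgroups closed under conjugation and passage to subgroups. We call it \emph{saturated} if it contains every subgroup that has a member of $\F$ as a subgroup of finite index. A \emph{model for} $E_\F\Gamma$ is a $\Gamma$-CW-complex whose $H$-fixed set is contractible for $H\in\F$ and empty otherwise. Every $\Gamma$-CW-complex with stabilizers in $\F$ has a $\Gamma$-map to it, unique up to $\Gamma$-homotopy. For the family of finite subgroups we write $\uE\Gamma$ and $\ugd\Gamma$.

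A model for $\Gamma$ restricts to a model for each subgroup. The Bredon cohomological dimension satisfies $\cd_\F\Gamma\le\gd_\F\Gamma$, and neither dimension increases on passing to subgroups. We refer to \cite{Lu} for these notions.

We will need to measure the dimension of maps as well as that of spaces.

\begin{definition}
Let $f\colon A\to B$ be a $\Gamma$-map of $\Gamma$-CW-complexes. We write $\hdim_\Gamma f\le m$ if $f$ extends to a $\Gamma$-homotopy equivalence $A'\to B$, where $A'$ is obtained from $A$ by attaching equivariant cells of dimension at most $m$. We set $\hdim_\Gamma B=\hdim_\Gamma(\emptyset\to B)$.
\end{definition}

This number depends only on the $\Gamma$-homotopy type of the map, and it is $-1$ for an equivalence. An upper bound for it is preserved by restriction to a subgroup, by induction, by disjoint unions and by homotopy push-out along another map.

\begin{lemma}\label{L:hdim}
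Let $f\colon A\to B$ and $g\colon B\to C$ be $\Gamma$-maps, and let $Z$ be a $\Gamma$-CW-complex. Then:
\begin{enumerate}
\item $\hdim_\Gamma(gf)\le\max\{\hdim_\Gamma f,\ \hdim_\Gamma g\}$;
\item $\hdim_\Gamma g\le\max\{\hdim_\Gamma f+1,\ \hdim_\Gamma(gf)\}$;
\item $\hdim_\Gamma(f\times\mathrm{id}_Z)\le\sup_\sigma\{\dim\sigma+\hdim_{\Gamma_\sigma}f\}$, where $\sigma$ runs over the cells of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), attach the two sets of cells in turn. For (2), replace $B$ and $C$ by complexes obtained from $A$ by attaching cells, make $g$ cellular relative to $A$, and take its mapping cylinder relative to $A$. For (3), assume that $f$ is an inclusion, and filter $B\times Z$ by the subcomplexes $A\times Z\cup B\times Z^{(j)}$. An orbit of $j$-cells $\sigma$ contributes the pair $\Gamma\times_{\Gamma_\sigma}\big((B,A)\times(D^j,S^{j-1})\big)$, and this pair can be replaced by one with relative cells of dimension at most $j+\hdim_{\Gamma_\sigma}f$.
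\end{proof}

\subsection{Two constructions}

Both constructions below are variants of the push-out of L\"uck and Weiermann \cite{LW}. See \cite{Mo} for its iteration along a chain of families.

\begin{lemma}\label{L:pushout}
Let $\F'\subseteq\F$ be families, and let $Z$ be a $\Gamma$-CW-complex such that $Z^H$ is contractible for every $H\in\F\setminus\F'$. Then $E_\F\Gamma$, with the natural maps, is the homotopy push-out of
$$E_{\F'}\Gamma\longleftarrow E_{\F'}\Gamma\times Z\longrightarrow E_\F\Gamma\times Z .$$
\end{lemma}

\begin{proof}
Take $H$-fixed points. If $H\in\F'$, the right-hand arrow is an equivalence and the left-hand space is contractible. If $H\in\F\setminus\F'$, the first two spaces are empty and the third is contractible. If $H\notin\F$, all three are empty.
\end{proof}

We use the same symbol for a poset and for its geometric realization. Two equivariant order-preserving maps that are pointwise comparable are equivariantly homotopic \cite{Qu,TW}.

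Let $\F$ be a saturated family, and let $\cS=\cS_\F(\Gamma)$ be the set of commensurability classes $[H]$ of its members. We write $[H]\le[H']$ if $H\cap H'$ has finite index in $H$. This is a poset with least element $0=[1]$ and with meets $[H]\wedge[H']=[H\cap H']$. The group $\Gamma$ acts on it by conjugation, and the stabilizer $\Gamma_x$ of $x=[H]$ is the \emph{commensurator} $\Comm_\Gamma(H)$.

Let $D$ be the full simplex with vertex set $\coprod_{H\in\F}\Gamma/H$. For $x\in\cS$, let $D_x$ be the face spanned by the vertices $gH$ with $[gHg^{-1}]\le x$. After barycentric subdivision of $D$, the union
$$E=\bigcup_{x\in\cS}\cS_{\ge x}\times D_x\ \subseteq\ \cS\times D$$
is a $\Gamma$-CW-complex. Over the open simplex of a chain $x_0<\dots<x_j$, the projection $E\to\cS$ has fibre $D_{x_0}$.

\begin{lemma}\label{L:model}
The complex $E$ is a model for $E_\F\Gamma$. The complex $D_x$ is a classifying space of $\Gamma_x$ for the family of subgroups $H\in\F$ with $[H]\le x$.
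\end{lemma}

\begin{proof}
A subgroup $H\le\Gamma_x$ fixes a point of $D_x$ if and only if it has a finite orbit of vertices. As $\F$ is saturated, this happens if and only if $H\in\F$ and $[H]\le x$. The fixed set is then convex. This proves the second statement.

It also shows that $E^H$ is empty for $H\notin\F$, and lies over $(\cS_{\ge[H]})^H$ for $H\in\F$. In the latter case the vertex $1H$ belongs to all the fibres concerned. A linear homotopy therefore retracts $E^H$ onto $(\cS_{\ge[H]})^H\times\{1H\}$, which is a cone.
\end{proof}

\section{Discrete linear groups}

Bold letters denote linear algebraic groups defined over $\R$, and $R_u$ denotes the unipotent radical. For such a group $\bL$ we put
$$d(\bL)=\dim\bL(\R)/K,$$
where $K$ is a maximal compact subgroup. This number depends only on the identity component of $\bL$, and it is additive in extensions. For a unipotent group it is the dimension, and for a torus it is the dimension of the maximal $\R$-split subtorus.

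A \emph{discrete linear group} is a discrete subgroup $\Gamma$ of some $\mathrm{GL}_n(\R)$. We write $\overline\Gamma$ for its Zariski closure and put $d(\Gamma)=d(\overline\Gamma)$. The Hirsch length is denoted by $h$. We will use the following classical facts.

\begin{itemize}
\item[(F1)] The maximal connected subgroups of $\bL(\R)$ that are triangularizable over $\R$ are all conjugate, and they have dimension $d(\bL)$ \cite{Mos61,Vi}. They contain the real points of every normal unipotent subgroup. If $\bL^0$ is semisimple, they are the factors $AU$ of the Iwasawa decompositions. Consequently $\bL'\subseteq\bL$ implies $d(\bL')\le d(\bL)$, and in the case of equality $\bL'(\R)$ contains one of these subgroups of $\bL(\R)$.

\item[(F2)] If $\Gamma\le\bL(\R)$ is discrete, then $\bL(\R)/K$ is a model for $\uE\Gamma$ \cite[Theorem 4.4]{Lu}. Hence $\ugd\Gamma\le d(\Gamma)$.

\item[(F3)] A solvable discrete linear group is polycyclic \cite{Mos57}. By the Tits alternative \cite{Ti}, an amenable discrete linear group $H$ is therefore virtually polycyclic, and $h(H)\le d(H)$ by (F2).

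\item[(F4)] If $\Gamma$ is discrete and Zariski dense in $\bL$, and $\bR$ is the solvable radical of $\bL$, then the image of $\Gamma$ in $(\bL/\bR)(\R)$ is discrete. Indeed, by Auslander's theorem \cite[Theorem 8.24]{Ra} the closure of this image has solvable identity component. Its Lie algebra is an ideal by Zariski density, so it is zero.

\item[(F5)] If $N$ is a virtually polycyclic normal subgroup of a group $\Lambda$, then $\ugd\Lambda\le h(N)+\ugd(\Lambda/N)$ \cite[Theorem 5.16 and Example 5.26]{Lu}.
\end{itemize}

A subgroup $H$ of a discrete linear group belongs to $\Am$ when $\overline H{}^0$ is solvable, and to $\Nil$ when $\overline H{}^0$ is nilpotent. We need two auxiliary families: $\Un$, defined by the condition that $\overline H{}^0$ is unipotent, and $\Tor$, defined by the condition that $\overline H{}^0$ is a torus. All four families are saturated. On the corresponding posets $h$ is well defined, strictly increasing, and bounded by $d(\Gamma)$.

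\section{Commensurators}

\subsection{Normalizers and their quotients}

A standard way of bounding the virtually cyclic dimension is to express commensurators through normalizers, and then to bound the proper dimension of the quotients; see for instance \cite{DP,DKP}. The next two lemmas carry this out for all amenable subgroups.

\begin{lemma}\label{L:normal}
Let $\Gamma$ be a discrete linear group and let $x\in\cS_\Am(\Gamma)$. Then $x$ has a representative $S_x$ that is normal in $\Gamma_x$ and has connected Zariski closure.
\end{lemma}

\begin{proof}
Choose a representative $S$ with connected Zariski closure $\bS$. The group $\bS$ depends only on $x$. Hence $R=\Gamma_x\cap\bS$ is a normal polycyclic subgroup of $\Gamma_x$ that contains and commensurates $S$.

Every subgroup of a polycyclic group is separable. By the main theorem of \cite{CKRW}, a separable commensurated subgroup of a finitely generated group has a finite index subgroup that is normal in that group. Thus $R$ has a normal subgroup in the class $x$. The product of two such subgroups is another one. As $R$ satisfies the maximal condition, there is a largest one, and it is normal in $\Gamma_x$. Its closure is $\bS$.
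\end{proof}

In particular, $S_x$ is nilpotent if $x\in\cS_\Nil(\Gamma)$ and unipotent if $x\in\cS_\Un(\Gamma)$.

\begin{lemma}\label{L:weyl}
If $S$ is an amenable normal subgroup of a discrete linear group $\Lambda$, then $\ugd(\Lambda/S)\le d(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\bR$ be the radical of $\bL=\overline\Lambda$, and let $R=\Lambda\cap\bR$. By (F2) and (F4), $\uE(\Lambda/R)$ has a model of dimension $d(\bL/\bR)$. Since $\overline S{}^0\subseteq\bR$, the normal subgroup $RS/R$ is finite. Its fixed set in this model is a model for $\uE(\Lambda/RS)$. Now $h(RS/S)\le h(R)\le d(\bR)$, so (F5) gives $\ugd(\Lambda/S)\le d(\bR)+d(\bL/\bR)=d(\Lambda)$.
\end{proof}

Let $\F\subseteq\Am$ be saturated and let $x\in\cS_\F(\Gamma)$. For any $\Lambda\le\Gamma_x$, Lemma~\ref{L:model} shows that $D_x$ is $\Lambda$-homotopy equivalent to $\uE(\Lambda/(\Lambda\cap S_x))$. Therefore
\begin{equation}\label{E:fibre}
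\hdim_\Lambda D_x\le d(\Lambda)\qquad\text{for every }\Lambda\le\Gamma_x .
\end{equation}

\subsection{Commensurators of full dimension}

The following proposition is the source of the sharp bounds.

\begin{proposition}\label{P:drop}
Let $\Gamma$ be a discrete linear group, and let $x\in\cS_\Nil(\Gamma)$ satisfy $d(\Gamma_x)=d(\Gamma)$. Then $S_x$ is contained in a normal nilpotent subgroup of $\Gamma$. If $x\in\cS_\Un(\Gamma)$, then $S_x$ is contained in a normal unipotent subgroup of $\Gamma$.
\end{proposition}

\begin{proof}
Put $S=S_x$, and let $\bS\subseteq\bC\subseteq\bL$ be the closures of $S\le\Gamma_x\le\Gamma$. Then $\bS$ is connected, nilpotent and normal in $\bC$. Let $\bR$ be the radical of $\bL$, and let $\pi\colon\bL\to\bL/\bR$ be the projection.

\medskip\noindent\textbf{Step 1: $\bS\subseteq\bR$.} We have
$$d(\bC\cap\bR)+d(\pi\bC)=d(\bC)=d(\bL)=d(\bR)+d(\bL/\bR).$$
Each term on the left is at most the corresponding term on the right, so $d(\pi\bC)=d(\bL/\bR)$. By (F1), $(\pi\bC)(\R)$ contains an Iwasawa factor $AU$ of $(\bL/\bR)(\R)$.

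Write $\pi\bS=\bT\times\bV$, with $\bT$ a torus and $\bV$ unipotent. Both factors are normal in $\pi\bC$. The connected group $AU$ normalizes $\bT$, so it centralizes it. With the usual notation $\mathfrak m\oplus\mathfrak a$ for the centralizer of $\mathfrak a=\Lie A$, an element of $\Lie\bT(\R)$ thus has the form $m+a$, and it kills every positive restricted root space $\mathfrak g_\alpha$. On $\mathfrak g_\alpha$, the element $a$ acts by the real scalar $\alpha(a)$, while $m$ has purely imaginary eigenvalues. Hence $\alpha(a)=0$ for every $\alpha$, and $a=0$. It follows that $\bT(\R)$ is compact.

By (F4), $\pi S$ is discrete. As $\bT(\R)$ is compact, the projection of $\pi S$ to $\bV(\R)$ is discrete too. This projection is Zariski dense, so it is a lattice in $\bV(\R)$ \cite[Chapter II]{Ra}. The group $\pi\Gamma_x$ normalizes this lattice, and therefore acts on $\Lie\bV$ with determinant $\pm1$. The same holds for its Zariski closure $\pi\bC$, and in particular for $A$.

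On the other hand, $U\cdot\bV(\R)$ is unipotent and $U$ is a maximal unipotent subgroup, so $\bV(\R)\subseteq U$. An element of the open positive chamber of $A$ has all its eigenvalues on $\Lie U$ greater than $1$. Hence $\bV$ is trivial. Then $\pi S$ is a discrete subgroup of the compact group $\bT(\R)$, so it is finite. Its closure $\pi\bS$ is connected, hence trivial.

\medskip\noindent\textbf{Step 2.} If $S$ is unipotent, Step 1 gives $S\le\Gamma\cap R_u\bR$, which is a normal unipotent subgroup of $\Gamma$.

In general, $S$ lies in the polycyclic normal subgroup $R=\Gamma\cap\bR$. The closure $\bW$ of $[R,R]$ is unipotent and normal in $\bL$. Since $d(\bC)=d(\bL)$, (F1) gives $\bW\subseteq\bC$. So $\bS$ and $\bW$ are normal nilpotent subgroups of $\bC$, and $\bS\bW$ is nilpotent by Fitting's theorem. Thus $S[R,R]$ is a nilpotent normal subgroup of $R$. It lies in the Fitting subgroup of $R$, which is nilpotent and normal in $\Gamma$.
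\end{proof}

\section{Classifying spaces for discrete linear groups}

The estimate (\ref{E:fibre}) already gives finite-dimensional models for every saturated family of amenable subgroups.

\begin{theorem}\label{T:general}
Let $\Gamma$ be a discrete linear group, and let $\F$ be a saturated family of amenable subgroups of Hirsch length at most $k$. Then $\gd_\F\Gamma\le d(\Gamma)+k$. Moreover,
\begin{equation}\label{E:chains}
\hdim_\Gamma(\uE\Gamma\to E_\F\Gamma)\le\sup_c\,\{j+d(\Gamma_c)\},
\end{equation}
where $c$ runs over the chains $x_0<\dots<x_j$ of $\cS_\F(\Gamma)$ with $x_j\ne0$, and $\Gamma_c$ is the stabilizer of $c$.
\end{theorem}

\begin{proof}
In the model $E$ of Lemma~\ref{L:model}, the fibre $D_0$ over $0$ is a model for $\uE\Gamma$. Add the other simplices of $\cS_\F(\Gamma)$ in order of dimension. The orbit of $c$ contributes the pair $\Gamma\times_{\Gamma_c}\big((c,\partial c)\times D_{x_0}\big)$, so (\ref{E:chains}) follows from (\ref{E:fibre}). The first statement follows from (\ref{E:chains}) and (F2), since $j\le k$ and $d(\Gamma_c)\le d(\Gamma)$.
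\end{proof}

This bound is attained by a lattice $\Z^n\le\R^n$ and its subgroups of rank at most $k<n$ \cite{Le}. For our three main families, however, the term $k$ can be removed.

\begin{theorem}\label{T:upper}
Let $\Gamma$ be a discrete linear group. Then $\gd_\Un\Gamma$, $\gd_\Nil\Gamma$ and $\gd_\Am\Gamma$ are at most $d(\Gamma)$. In particular, they are at most $d(\bG)$ whenever $\Gamma\le\bG(\R)$.
\end{theorem}

The proof occupies the rest of this section. The poset arguments are modelled on those used for $p$-subgroups of finite groups by Quillen \cite{Qu}, Bouc \cite{Bo} and Th\'evenaz--Webb \cite{TW}.

Let $\cC$ be either $\Nil$ or $\Un$, and write $\cS(\Lambda)=\cS_\cC(\Lambda)$ for a discrete linear group $\Lambda$. Let $f(\Lambda)$ be the class of a normal nilpotent (respectively, unipotent) subgroup of $\Lambda$ of maximal Hirsch length. A product of two normal nilpotent (respectively, unipotent) subgroups is again one, so $f(\Lambda)$ lies above the class of each of them. By Lemma~\ref{L:normal}, it is the largest $\Lambda$-fixed element of $\cS(\Lambda)$. Proposition~\ref{P:drop} now reads
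\begin{equation}\label{E:drop}
y\not\le f(\Lambda)\quad\Longrightarrow\quad d(\Lambda_y)\le d(\Lambda)-1 .
\end{equation}

\begin{lemma}\label{L:link}
For every $y\in\cS(\Lambda)$, the inclusion $\cS(\Lambda_y)_{>y}\to\cS(\Lambda)_{>y}$ is a $\Lambda_y$-homotopy equivalence.
\end{lemma}

\begin{proof}
The map $[S]\mapsto[S\cap\Lambda_y]$ is order-preserving and $\Lambda_y$-equivariant. It lies below the identity and fixes $\cS(\Lambda_y)$ pointwise. So it is enough to check that $[S]>y$ implies $[S\cap\Lambda_y]>y$.

We may take $S$ torsion-free and nilpotent; it is finitely generated by (F3). The isolator $I$ of $S\cap S_y$ in $S$ represents $y$, and it is a proper subgroup of $S$. By nilpotency, $N_S(I)\ne I$. As $I$ is isolated, $N_S(I)/I$ is torsion-free, hence infinite. Since $N_S(I)\le S\cap\Lambda_y$, the claim follows.
\end{proof}

\begin{proposition}\label{P:cone}
Let $\Lambda$ be a discrete linear group, and let $x\in\cS=\cS(\Lambda)$ be fixed by $\Lambda$. Let $Y$ be a $\Lambda$-CW-complex such that $\hdim_{\Lambda'}Y\le d(\Lambda')$ for every $\Lambda'\le\Lambda$ with $d(\Lambda')<d(\Lambda)$.
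\begin{enumerate}
\item If $x=f(\Lambda)$, then $\hdim_\Lambda(Y\times\cS_{>x})\le d(\Lambda)-1$.
\item If $\hdim_\Lambda Y\le d(\Lambda)$, then $\hdim_\Lambda(Y\times\cS_{>x}\to Y)\le d(\Lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d(\Lambda)$. Put $f=f(\Lambda)$, so that $x\le f$, and let
$$\cB=\{y\in\cS\mid y\wedge f>x\}.$$
This is an invariant, upward closed subset of $\cS_{>x}$. It is empty if $x=f$. If $x<f$, it is $\Lambda$-contractible by the inequalities $y\ge y\wedge f\le f$. We claim that
\begin{equation}\label{E:claim}
\hdim_\Lambda(Y\times\cB\to Y\times\cS_{>x})\le d(\Lambda)-1 .
\end{equation}

Let $\cB_i=\cB\cup\{y>x\mid h(y)\ge i\}$. Then $\cB_i=\cB$ for $i>d(\Lambda)$, and $\cB_0=\cS_{>x}$. An element $y\in\cB_i\setminus\cB_{i+1}$ is minimal in $\cB_i$, and $\cS_{>y}\subseteq\cB_{i+1}$. Hence $Y\times\cB_i$ is obtained from $Y\times\cB_{i+1}$ by attaching the pairs
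$$\Lambda\times_{\Lambda_y}\big(Y\times\cS_{\ge y},\ Y\times\cS_{>y}\big),$$
one for each orbit of such elements $y$.

The poset $\cS_{\ge y}$ is a cone. By Lemma~\ref{L:link}, the inclusion $Y\times\cS_{>y}\to Y\times\cS_{\ge y}$ is thus $\Lambda_y$-homotopy equivalent to the projection $Y\times\cS(\Lambda_y)_{>y}\to Y$. As $y\notin\cB$, we have $y\wedge f=x<y$, so $y\not\le f$. By (\ref{E:drop}), $d(\Lambda_y)\le d(\Lambda)-1$. (In particular no such $y$ exists when $d(\Lambda)=0$.) Statement (2) for $\Lambda_y$ now shows that this projection has $\hdim_{\Lambda_y}\le d(\Lambda)-1$. The claim follows from Lemma~\ref{L:hdim}(1).

If $x=f$, then (\ref{E:claim}) is statement (1). For (2), observe that the projection $Y\times\cB\to Y$ is either the map $\emptyset\to Y$ or an equivalence. In both cases it has $\hdim_\Lambda\le d(\Lambda)$. Apply Lemma~\ref{L:hdim}(2) to $Y\times\cB\to Y\times\cS_{>x}\to Y$.
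\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
\textbf{1. The families $\Un$ and $\Nil$.} Let $E\to\cS=\cS_\cC(\Gamma)$ be the model of Lemma~\ref{L:model}, and let $E_i$ be the preimage of the subposet $\{x\mid h(x)\ge i\}$. Then $E_i$ is empty for $i>d(\Gamma)$, and $E_0=E$. The complex $E_i$ is obtained from $E_{i+1}$ by attaching the pairs
$$\Gamma\times_{\Gamma_x}\big(\cS_{\ge x}\times D_x,\ \cS_{>x}\times D_x\big),$$
one for each orbit of classes $x$ with $h(x)=i$.

By Lemma~\ref{L:link}, the inclusion $\cS_{>x}\times D_x\to\cS_{\ge x}\times D_x$ is equivalent to the projection $D_x\times\cS(\Gamma_x)_{>x}\to D_x$. By (\ref{E:fibre}), we may apply Proposition~\ref{P:cone}(2) with $\Lambda=\Gamma_x$ and $Y=D_x$. So each step requires only cells of dimension at most $d(\Gamma_x)\le d(\Gamma)$, and $\gd_\cC\Gamma\le d(\Gamma)$.

\medskip\noindent\textbf{2. The family $\Am$.} We use induction on $d=d(\Gamma)$. If $d=0$, then $\Gamma$ is finite. Let $\bR$ be the radical of $\overline\Gamma$. A model for $E_\Am(\Gamma/(\Gamma\cap\bR))$ is a model for $E_\Am\Gamma$. By (F4) we may therefore assume that $\overline\Gamma{}^0$ is semisimple. Take $\cC=\Un$. Then $f(\Gamma)=0$, and we put $Z=\cS_\Un(\Gamma)_{>0}$.

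We claim that $Z^H$ is contractible for $H\in\Am\setminus\Nil$. The commutator subgroup $W$ of $H\cap\overline H{}^0$ is unipotent and normal in $H$. It is nontrivial, because $H$ is not virtually abelian, so $[W]\in Z^H$. If a class $y$ is fixed by $H$, then $H\le\Gamma_y$ normalizes $S_y$. So $WS_y$ is a unipotent group normalized by $H$. In a finitely generated nilpotent group, the elements having a positive power in a given subgroup form a finite extension of that subgroup. Hence $[WS_y]$ is the least upper bound of $[W]$ and $y$, and it depends monotonically on $y$. The inequalities $y\le[WS_y]\ge[W]$ prove the claim.

By Lemma~\ref{L:pushout}, $E_\Am\Gamma$ is the homotopy push-out of
$$E_\Nil\Gamma\longleftarrow E_\Nil\Gamma\times Z\longrightarrow E_\Am\Gamma\times Z .$$
The first space has $\hdim_\Gamma\le d$ by Part 1. Proposition~\ref{P:cone}(1) applies to $Y=E_\Nil\Gamma$ by Part 1, and to $Y=E_\Am\Gamma$ by the induction hypothesis. So the other two spaces have $\hdim_\Gamma\le d-1$. The double mapping cylinder gives a model of dimension at most $d$.
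\end{proof}

\section{Classifying spaces for lattices}

We now show that Theorem~\ref{T:upper} is sharp for every lattice.

\begin{theorem}\label{T:lattice}
Let $\Gamma$ be a lattice in the isometry group of a symmetric space $X$ of noncompact type. Then
$$\cd_\Am\Gamma=\gd_\Am\Gamma=\cd_\Nil\Gamma=\gd_\Nil\Gamma=\dim X .$$
\end{theorem}

The idea is that collapsing the unipotent subgroups turns the relative fundamental class of $X/\Gamma$ into an absolute class, just as in Zucker's reductive Borel--Serre compactification \cite{Zu}. We must show that this class survives when the remaining amenable subgroups are collapsed. Homology is taken with coefficients in $\Z/2$.

\subsection{The building at infinity}

In this subsection and the next, $\bG$ is connected and semisimple, its symmetric space $X$ has dimension $d=d(\bG)>0$, and $\Gamma\le\bG(\R)$ is a torsion-free lattice. We assume that we are in one of two cases.
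\begin{itemize}
\item The group $\bG$ is defined over $\Q$ and $\Gamma\le\bG(\Q)$ is arithmetic. We then let $\Delta$ be the Tits building of proper parabolic $\Q$-subgroups.
\item The group $\bG(\R)$ is simple of real rank one. We then let $\Delta$ be the discrete set of cusp points of $\Gamma$.
\end{itemize}
In both cases $\Delta$ is empty if $\Gamma$ is uniform. Reduction theory (\cite{BS} in the first case, \cite{GR} in the second) provides the following facts.

\begin{itemize}
\item[(R1)] The manifold $X/\Gamma$ is the interior of a compact manifold $M$ with boundary. The inclusion $\partial\widetilde M\to\widetilde M$ is $\Gamma$-homotopy equivalent to the projection $E\Gamma\times\Delta\to E\Gamma$.

\item[(R2)] The stabilizer of an $(r-1)$-simplex of $\Delta$ is $\Gamma\cap\bP$ for a proper parabolic subgroup $\bP$. A finite index subgroup of it lies in a normal subgroup $\bQ$ of $\bP$ such that $\bP/\bQ$ is a split torus of dimension $r$. The image of $\Gamma\cap\bP$ in $(\bP/R_u\bP)(\R)$ is discrete.
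\end{itemize}
As $d(\bP)=d$, we have $d(\bQ)=d-r$.

The next lemma is a case of Serre's criterion for complete reducibility \cite{Se}. We recall the argument.

\begin{lemma}\label{L:building}
If $H\le\Gamma$ belongs to $\Am\setminus\Tor$, then $\Delta^H$ is contractible.
\end{lemma}

\begin{proof}
In the rank one case, $H$ is an infinite elementary group that is not generated by a loxodromic element. So it fixes exactly one boundary point, and this point is a cusp point.

In the arithmetic case, $\bV=R_u\overline H{}^0$ is a nontrivial unipotent $\Q$-subgroup. By the Borel--Tits theorem \cite{BT}, there is a parabolic $\Q$-subgroup $\bP$ that contains $N_\bG(\bV)$ and satisfies $\bV\subseteq R_u\bP$. Then $H$ fixes the barycentre $b$ of the simplex of $\bP$. A parabolic subgroup opposite to $\bP$ meets $R_u\bP$ trivially, so it cannot contain $H$. Hence every point of $\Delta^H$ is at distance less than $\pi$ from $b$ in the CAT(1) metric, and $\Delta^H$ contracts to $b$ along geodesics.
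\end{proof}

\begin{lemma}\label{L:boundary}
We have $\hdim_\Gamma(E_\Un\Gamma\times\Delta)\le d-2$.
\end{lemma}

\begin{proof}
Use the notation of (R2). A subgroup of $\Gamma\cap\bP$ is virtually unipotent if and only if its image in $\bP/R_u\bP$ is. Theorem~\ref{T:upper}, applied to the image of $\Gamma\cap\bP$, gives
$$\gd_\Un(\Gamma\cap\bP)\le d(\bQ/R_u\bP)\le d-r-1 .$$
Now apply Lemma~\ref{L:hdim}(3).
\end{proof}

\subsection{Tori and the fundamental class}

\begin{lemma}\label{L:tori}
We have
$$\hdim_\Gamma(E\Gamma\to E_\Tor\Gamma)\le d\qquad\text{and}\qquad\hdim_\Gamma(E\Gamma\times\Delta\to E_\Tor\Gamma\times\Delta)\le d-1 .$$
\end{lemma}

\begin{proof}
Let $\bP$, $\bQ$ and $r$ be as in (R2), allowing also $\bP=\bQ=\bG$ and $r=0$. Put $\Lambda=\Gamma\cap\bP$. By Lemma~\ref{L:hdim}(3), both statements follow once we show that $\hdim_\Lambda(E\Lambda\to E_\Tor\Lambda)\le d-r$. We use (\ref{E:chains}).

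Let $c$ be a chain $x_0<\dots<x_j$ in $\cS_\Tor(\Lambda)$. Let $\bT\subseteq\bQ$ be the Zariski closure of $S_{x_j}$, and let $\bS$ be the maximal $\R$-split subtorus of $\bT$. By (F3),
$$j\le h(x_j)\le d(\bT)=\dim\bS .$$
The group $\Lambda_c$ normalizes $\bS$, so a finite index subgroup of it lies in $Z_\bQ(\bS)$. The centralizer $Z_\bP(\bS)$ contains a maximal torus of $\bP$, so it maps onto $\bP/\bQ$. Hence
$$d(\Lambda_c)\le d(Z_\bQ(\bS))=d(Z_\bP(\bS))-r\le d(Z_\bG(\bS))-r .$$

Choose a maximal $\R$-split torus of $\bG$ containing $\bS$. The difference $d-d(Z_\bG(\bS))$ is the sum of the multiplicities of the positive restricted roots that are nontrivial on $\bS$. There are at least $\dim\bS$ such roots, because $\bG$ is semisimple. Therefore $j+d(\Lambda_c)\le d-r$, as required.
\end{proof}

\begin{proposition}\label{P:class}
The map $H_d(E_\Un\Gamma/\Gamma)\to H_d(E_\Am\Gamma/\Gamma)$ is nonzero. Consequently $H_d(E_\F\Gamma/\Gamma)\ne0$ for every family $\F$ with $\Un\subseteq\F\subseteq\Am$.
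\end{proposition}

\begin{proof}
For a $\Gamma$-CW-complex $Y$, let $H^\Delta_*(Y)$ be the relative homology of the projection $(Y\times\Delta)/\Gamma\to Y/\Gamma$. Define it in the same way for pairs. There is a natural long exact sequence
\begin{equation}\label{E:les}
\cdots\to H_i(Y/\Gamma)\to H_i^\Delta(Y)\to H_{i-1}((Y\times\Delta)/\Gamma)\to\cdots
\end{equation}
By (R1), $H_d^\Delta(E\Gamma)=H_d(M,\partial M)=\Z/2$. Consider the commutative square
$$\begin{array}{ccc}
H^\Delta_d(E\Gamma)&\longrightarrow&H^\Delta_d(E_\Un\Gamma)\\
\downarrow&&\downarrow\\
H^\Delta_d(E_\Tor\Gamma)&\longrightarrow&H^\Delta_d(E_\Am\Gamma).
\end{array}$$

A nontrivial member of $\Un$ does not belong to $\Tor$. By Lemma~\ref{L:building}, we can thus apply Lemma~\ref{L:pushout} with $Z=\Delta$ to the inclusions $\{1\}\subseteq\Un$ and $\Tor\subseteq\Am$. By excision, both horizontal maps are isomorphisms.

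Next apply (\ref{E:les}) to the pair $(E_\Tor\Gamma,E\Gamma)$ with $i=d+1$. The two outer terms vanish by Lemma~\ref{L:tori}, so $H^\Delta_{d+1}(E_\Tor\Gamma,E\Gamma)=0$. Hence the left vertical map is injective, and the right vertical map is nonzero.

Finally, $H_d(E_\Un\Gamma/\Gamma)\to H_d^\Delta(E_\Un\Gamma)$ is onto by Lemma~\ref{L:boundary} and (\ref{E:les}). So the composite $H_d(E_\Un\Gamma/\Gamma)\to H^\Delta_d(E_\Am\Gamma)$ is nonzero. It factors through $H_d(E_\Am\Gamma/\Gamma)$, and through $H_d(E_\F\Gamma/\Gamma)$ for every intermediate family $\F$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T:lattice}]
Let $\F$ be $\Nil$ or $\Am$. The isometry group of $X$ embeds as a finite index subgroup of the real algebraic group $\mathrm{Aut}(\mathfrak g)$, where $\mathfrak g$ is its Lie algebra. Theorem~\ref{T:upper} gives $\gd_\F\Gamma\le\dim X$.

For the lower bound we may pass to a finite index subgroup. So we assume that $\Gamma=\Gamma_1\times\dots\times\Gamma_s$ and $X=X_1\times\dots\times X_s$, where $\Gamma_i$ is a torsion-free irreducible lattice in the connected isometry group of $X_i$ \cite[Chapter V]{Ra}. If $X_i$ has rank at least two, Margulis' arithmeticity theorem \cite{Ma} allows us to assume that $\Gamma_i$ is isomorphic to an arithmetic subgroup of a connected semisimple $\Q$-group with symmetric space $X_i$. The family $\F$ depends only on the abstract group. So Proposition~\ref{P:class} gives $H_{\dim X_i}(E_\F\Gamma_i/\Gamma_i)\ne0$ for every $i$.

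A subgroup of $\Gamma$ belongs to $\F$ if and only if all its projections do. Hence $\prod_iE_\F\Gamma_i$ is a model for $E_\F\Gamma$, and the K\"unneth formula gives
$$H^{\dim X}(E_\F\Gamma/\Gamma;\Z/2)\ne0 .$$
This is a Bredon cohomology group with constant coefficients. Thus $\dim X\le\cd_\F\Gamma\le\gd_\F\Gamma$.
\end{proof}

\begin{corollary}
For every $n\ge2$ and every finite index subgroup $\Gamma$ of $\mathrm{SL}_n(\Z)$,
$$\gd_\Am\Gamma=\gd_\Nil\Gamma=\frac{(n-1)(n+2)}2 .$$
\end{corollary}

\begin{proof}
Take $\bG=\mathrm{SL}_n$, so that $d(\bG)=(n-1)(n+2)/2$. Apply Theorem~\ref{T:upper} to $\Gamma$, and Proposition~\ref{P:class} to a torsion-free finite index subgroup.
\end{proof}

\end{document}
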